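\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\parskip=\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Alg}{\mathbf{f}}
\newcommand{\NAlg}{\mathbf{n}}
\newcommand{\LAlg}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\spl}{\mathrm{sp}}
\DeclareMathOperator{\Br}{Bar}
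\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Hall algebras of simplicial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Naive Conjecture of Cooper and Samuelson predicts a presentation for the composition subalgebra of the Hall algebra of the Fukaya category of a surface. We show that it is false as stated, and we prove it for all simplicial triangulations, in every genus, for every grading and over every finite field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By theorems of Ringel and Green \cite{Ringel,Green}, the simple modules of a quiver generate a subalgebra of its Hall algebra whose defining relations are local: they are the quantum Serre relations. Motivated by the connection with skein algebras found in \cite{MS}, Cooper and Samuelson \cite{CS1} proposed an analogue for surfaces. A full arc system $A$ on a graded marked surface $S$ generates a subalgebra $\Alg(S,A)$ of the derived Hall algebra of the Fukaya category. Gluing the algebras of the disks cut out by $A$ gives an algebra $\NAlg(S,A)$. If the marked intervals of each disk remain distinct in $S$, then $A$ is said to have enough marked intervals, and there is a surjection
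$$\gamma_A:\NAlg(S,A)\twoheadrightarrow\Alg(S,A).$$
Their Naive Conjecture states that $\gamma_A$ is an isomorphism. They proved this for disks in \cite{CS1}. The main theorem of \cite{CS2} proves it for the annuli $K_{m,n}$, $m,n\geq2$, with the balanced grading and one standard arc system.

The present paper has three results. Each holds for every grading and over every finite field.
\begin{enumerate}
\item \emph{The conjecture is false} (Thm.~\ref{false}). On a surface of positive genus with three marked intervals it fails for every arc system to which it applies. In each genus $g\geq2$ there are counterexamples with any number $n\geq3$ of marked intervals.
\item \emph{The conjecture is true for all simplicial triangulations} (Thm.~\ref{true}). More generally, it holds whenever the marked intervals remain distinct on the union of the disks around each marked interval. Every surface with sufficiently many marked intervals on each boundary component has such an arc system. The theorem of \cite{CS2} is also extended to all gradings (Thm.~\ref{annuli}).
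\item \emph{The relations among arcs are local} (Thm.~\ref{local}). Suppose that $S$ has at least five marked intervals and retracts onto a graph of arcs through all of them, without loops or multiple edges. Then all relations among these arcs follow from far-commutativity and from disk relations among at most three arcs with a common end.
\end{enumerate}

For example, the torus with one boundary component and three marked intervals can be cut into five triangles. Its Grothendieck group has rank $4$, so it carries a $6$-dimensional space of alternating forms, and some nonzero form vanishes on all five triangles. Twisting the Hall product by this form preserves the naive relations but destroys a relation of $\Alg(S,A)$.

Most of the work is in (3), from which (2) follows. Outside of disks and annuli the algebra of arcs is not hereditary, so the quiver methods of \cite{CS2} do not apply. Instead we attach an algebra to each marked interval and glue the bar constructions of these algebras along the arcs, using Hecke algebras. The argument has three steps. First, the glued complex is shown to compute the leading terms of all relations. Second, a homology computation at a single marked interval shows that a defining relation involves at most four marked intervals. Third, the graphs on four vertices are treated by sliding arcs.

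Two other works are close to this one. Haiden \cite{Haiden} maps the Legendrian skein algebra of any surface to a Hall algebra, and proves that the map is bijective for disks and injective for the unmarked annulus. Chen and Yang \cite{CY} give Serre presentations for the derived Hall algebras of graded gentle one-cycle algebras, which correspond to annuli, when the winding number is not $0$ or $\pm1$. The gluing in \S\ref{gluesec} is modelled on Manin's black product \cite{Manin}, and the use of quantum matrices there was suggested by Majid's coaddition \cite{Majid}.

We do not decide the conjecture for every individual arc system with multiple edges, and we do not give a presentation of $\Alg(S,A)$ in the counterexamples.

\section{Recollections and definitions}

This section fixes notation, which follows \cite{CS2} where possible. The Fukaya category is defined over a finite field $k$. We set $q:=|k|^{1/2}$, and Hall algebras have coefficients in $\KK:=\QQ(q)\subset\mathbb{R}$.

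\subsection{Surfaces and graphs}\label{graphsec}
All marked surfaces are compact, connected and graded, and have a marked interval on each boundary component. An arc system $G$ is regarded as a graph whose \emph{vertices} are the marked intervals it meets. It is \emph{simple} if it has no loops or multiple edges. It is \emph{essential} if no nonconstant reduced closed edge path is contractible in $S$.

A full arc system $A$ cuts $S$ into disks. Choose a spanning tree in the graph formed by the disks and the internal arcs between them. Delete from $A$ the arcs of this tree and one boundary arc. The result $G$ is called a \emph{spine} of $A$. The surface retracts onto $G$, so $G$ is connected and essential, and
\begin{equation}\label{spinecount}
|A|=|G|+\#\{\text{disks}\}.
\end{equation}

\subsection{Fukaya categories}\label{fuksec}
Let $G$ be simple and essential. In the Fukaya category \cite[\S3]{HKK}, the morphisms between arcs of $G$ are spanned by identities and boundary paths. The higher products among them vanish, because no immersed disk is bounded by arcs of $G$. Paths in one marked interval compose by concatenation, and paths in different marked intervals compose to zero.

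The elements of the set $\cI:=\ZZ G$ of suspensions $\sigma^na$ of arcs are called \emph{colors}. Each color $i$ has two ends $i'$ and $i''$. Let $\cJ_p$ be the set of ends at the vertex $p$, so that $\cI'\sqcup\cI''=\bigsqcup_p\cJ_p$. An end $j\in\cJ_p$ has a \emph{position} $h(j)$ along $p$ and a \emph{label} $\lambda(j)\in\ZZ$. There is a boundary path from $j_1$ to $j_2$ exactly when $h(j_1)<h(j_2)$, and its degree is $\lambda(j_2)-\lambda(j_1)$. Suspension fixes the position and changes the label by one.

A twisted complex of \emph{weight} $\beta\in\NN^{\cI}$ is the object $V_\beta=\bigoplus_ik^{\beta_i}\otimes i$ with a strictly triangular differential $\delta=\bar\delta+\sum_p\delta_p$. Here $\bar\delta$ consists of identity morphisms and $\delta_p$ consists of paths in $p$. Weights have finite support, and $|\beta|:=\sum\beta_i$. The complex is \emph{minimal} if $\bar\delta=0$. A weight is \emph{sparse} if its support contains no pair $i,\sigma i$. Every twisted complex of sparse weight is minimal.

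\subsection{Hall algebras}
We use the derived Hall algebra \cite{Toen}, twisted by the Euler form as in \cite{CS2}. After rescaling the basis (see \cite[\S1.1, \S2.4]{Haiden}), its product is
$$[X][Y]=q^{\langle Y,X\rangle}\prod_{n\geq0}|\mathrm{Ext}^{-n}(Y,X)|^{(-1)^{n+1}}\sum_{f\in\mathrm{Ext}^1(Y,X)}[L_f],$$
where $L_f$ is the extension defined by $f$. The right side is unchanged if one sums over all cocycles $f$ and replaces each $\mathrm{Ext}^{-n}$ by the space of cochains of degree $-n$. Write $x_i$ for the generator of color $i$. It follows that
\begin{equation}\label{wordeq}
x_{i_1}\cdots x_{i_d}=\kappa^d\prod_{a<b}c(i_a,i_b)\sum_\delta[i_1\oplus\cdots\oplus i_d,\delta]
\end{equation}
for nonzero constants $\kappa$ and $c(i,j)$, where $\delta$ runs over all strictly upper triangular differentials. The subalgebra generated by the $x_i$ is denoted by $\Alg(G)$. The algebra $\Alg(S,A)$ is defined in the same way from a full arc system.

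\subsection{Hecke algebras}
For a weight $\beta$ let $W_\beta:=\prod_iS_{\beta_i}$. Its Hecke algebra $\cH_\beta$ has basis $T_w$, with $(T_t-q)(T_t+q^{-1})=0$ for simple reflections $t$. It is split semisimple. On a module over $\cH_\beta\otimes\cH_\beta$, denote the two actions by $T'$ and $T''$, and set
$$\bT_w:=T'_wT''_w,\qquad \Nm:=\sum_{w\in W_\beta}\bT_w.$$
Comparing eigenvalues gives $\ker(1+\bT_t)=\im(T'_t-T''_t)$. Moreover,
\begin{equation}\label{normeq}
\ker\Nm=\sum_t\im(T'_t-T''_t),\qquad \im\Nm=\bigcap_t\ker(T'_t-T''_t).
\end{equation}
Indeed, $\Nm$ is divisible on both sides by each $1+\bT_t$, so it maps coinvariants to invariants. On a product of two simple modules both spaces vanish unless the modules are isomorphic. In that case both are lines, and $\Nm\neq0$ by the Schur relations \cite[\S7.2]{GP}.

\section{The Naive Gluing conjecture}

This section recalls the conjecture, finds an obstruction to it, and shows that the obstruction occurs.

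\subsection{The conjecture}
A full arc system $A$ has \emph{enough marked intervals} if the vertices of each disk are distinct in $S$. The \emph{naive algebra} $\NAlg(S,A)$ is generated by $\ZZ A$, subject to the relations of the algebra of each disk and to
\begin{enumerate}
\item[(G3)] suspensions of arcs without a common vertex commute.
\end{enumerate}
The Naive Conjecture \cite[Conj.~5.34]{CS1}, \cite[\S3.1]{CS2} asserts that the surjection $\gamma_A:\NAlg(S,A)\to\Alg(S,A)$ is injective.

The following facts are proved in \cite[\S5]{CS1}. The generators $x_i$ and $x_{\sigma i}$ commute up to a power of $q$ and an additive constant; this is relation (R1). In the algebra of a disk, each side is an iterated $q$-commutator of suspensions of the other sides. The conjecture holds for disks. Finally, an embedding which is injective on marked intervals induces an injection of composition subalgebras.

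\begin{lemma}\label{disklem}
Suppose that $A$ has enough marked intervals.
\begin{enumerate}
\item The algebra $\NAlg(S,A)$ is generated by the suspensions of the arcs of any spine.
\item If $D$ is a disk glued from disks of $A$ and the vertices of $D$ are distinct in $S$, then $\gamma_A$ is injective on the subalgebra generated by the arcs of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), root the spanning tree at the deleted boundary arc. Starting from the leaves, express the side of each disk which faces the root in terms of its other sides. For (2), the composite $\NAlg(D)\to\NAlg(S,A)\to\Alg(S,A)$ equals $\NAlg(D)\cong\Alg(D)\hookrightarrow\Alg(S,A)$.
\end{proof}

\subsection{Counterexamples}
The algebra $\Alg(S,A)$ is graded by the Grothendieck group $K_0$ of twisted complexes of arcs. By \cite[Thm.~5.1]{HKK}, $K_0$ is generated by the arcs of $A$, subject to one relation $\sum\pm[a]=0$ among the sides of each disk.

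\begin{prop}\label{obstruction}
Suppose that a nonzero alternating form $\omega:K_0\times K_0\to\ZZ$ vanishes on each pair of sides of a disk and on each pair of arcs without a common vertex. Then $\gamma_A$ is not injective.
\end{prop}
\begin{proof}
Define an associative product on $\Alg(S,A)$ by $x\star y:=2^{\omega(x,y)}xy$ for homogeneous $x$ and $y$. It agrees with the old product on the algebra of each disk and on each pair in (G3). So the identity on arcs defines a homomorphism $\gamma':\NAlg(S,A)\to(\Alg(S,A),\star)$.

Choose arcs $a$ and $a_1$ with $\omega(a,a_1)\neq0$, and let $b:=\sigma^la_1$ for $l$ large. There are no extensions between $a$ and $b$ in either direction, so $ab=c\,ba\neq0$ in $\Alg(S,A)$ for some scalar $c$. Then $\gamma_A(ab-c\,ba)=0$, but
$$\gamma'(ab-c\,ba)=(2^{\omega(a,b)}-2^{-\omega(a,b)})\,ab\neq0.\qedhere$$
\end{proof}

\begin{thm}\label{false}
Let $S$ have genus $g$, one boundary component, $n$ marked intervals and any grading.
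\begin{enumerate}
\item If $g\geq1$ and $n=3$, then full arc systems with enough marked intervals exist, and $\gamma_A$ is not injective for any of them.
\item If $g\geq2$ and $n\geq4$, then $\gamma_A$ is not injective for some full arc system $A$ with enough marked intervals.
\end{enumerate}
\end{thm}
\begin{proof}
Triangulate the sphere by two triangles. Take the cyclic cover of degree $2g+1$ with monodromies $1,1,-2$ at the vertices. It has genus $g$ and three vertices. Removing one triangle gives an arc system as in (1).

For any arc system as in (1), all disks are triangles and any two arcs share a vertex. Euler's formula gives $4g+1$ triangles and $6g+3$ arcs, so $K_0$ has rank at least $2g+2$. The sides of a triangle span a group of rank at most two, so they impose one linear condition on $\omega$. Since
$$\tbinom{2g+2}{2}-(4g+1)=2g^2-g>0,$$
Prop.~\ref{obstruction} applies.

For (2), glue a disk with $n-1$ sides to a boundary arc of a surface from (1). The quotient of $K_0$ by the sides of this disk has rank at least $2g+1$. A form on the quotient satisfies the conditions of Prop.~\ref{obstruction} once it vanishes on the old triangles. A nonzero such form exists because $\binom{2g+1}{2}>4g+1$ for $g\geq2$.
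\end{proof}

\section{Gluing bar constructions}\label{gluesec}

This section is purely algebraic. Its result, Prop.~\ref{glueprop}, concerns an algebra whose colors come in pairs, like the two ends of an arc. The case in which each color occurs once is treated in \S\ref{sqsec}. The general case is reduced to it in \S\ref{polsec}.

\subsection{Square-free algebras}\label{sqsec}
A \emph{square-free algebra} on a finite set $U$ is a finite dimensional algebra $X=\bigoplus_{I\subset U}X[I]$ with $X[\emptyset]=\KK$, in which $X[I]X[J]$ lies in $X[I\sqcup J]$ for disjoint sets and is zero otherwise. Square-free dg coalgebras are defined dually. The bar and cobar constructions are
$$\Br X[I]=\bigoplus X[I_1]\otimes\cdots\otimes X[I_r],\qquad \Omega\cD[I]=\bigoplus\cD[I_1]\otimes\cdots\otimes\cD[I_r],$$
with sums over ordered partitions of $I$ into nonempty sets. The homological degree is raised by $r$ in the first and lowered by $r$ in the second.

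\begin{defn}\label{pbwdef}
The algebra $X$ is \emph{PBW} if the following data exist. There is a family of nonempty subsets of $U$, called \emph{nodes}, and each $X[I]$ has a basis $b_m$ indexed by the partitions $m$ of $I$ into nodes. There is an integer valued function $\rho$ on nodes, extended additively to partitions, such that for partitions $m,m'$ of disjoint sets
$$b_mb_{m'}\in\KK^\times b_{m\sqcup m'}+\mathrm{span}\{b_l:\rho(l)>\rho(m\sqcup m')\}.$$
\end{defn}

Now let $U=E'\sqcup E''$ consist of two copies of an ordered set $E$. For $F\subset E$, let $Z_F$ be the quotient of $\Omega\Br X[U]$ by the summands in which $e'$ and $e''$ lie in different cobar factors for some $e\in F$. If $e\notin F$, then the kernel of $Z_F\to Z_{F\cup e}$ is the direct sum of two subcomplexes, according to whether $e'$ lies before or after $e''$. The component of the differential of $Z_F$ from the summands of $Z_{F\cup e}$ to the first subcomplex is therefore a chain map
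$$\partial_e:Z_{F\cup e}\to Z_F$$
of degree $-1$. Composing these maps, in the order of $E$, with the counit $\Omega\Br X\to X$ gives a chain map $\theta:Z_E\to X[U]$ of degree $-|E|$.

Suppose that $x_{e'}\in X[e']$ and $x_{e''}\in X[e'']$ commute. Then $\xi_e:=[x_{e'}|x_{e''}]-[x_{e''}|x_{e'}]$ is a cycle, and has degree one as a cobar factor. The map $\partial_e$ replaces it by two factors of degree zero. The Koszul sign rule gives
\begin{equation}\label{thetaeq}
\theta(\xi_{e_1}\cdots\xi_{e_d})=\pm\sgn(e_1,\ldots,e_d)\,x_{e_1'}x_{e_1''}\cdots x_{e_d'}x_{e_d''}
\end{equation}
for each ordering $e_1,\ldots,e_d$ of $E$, where the first sign depends only on $d$.

\begin{lemma}\label{sqlem}
If $X$ is PBW, then $H_j(Z_E)=0$ for $j>|E|$, and $\theta$ is injective on $H_{|E|}(Z_E)$.
\end{lemma}
\begin{proof}
The two claims together say that the cone of $\theta$ has no homology in positive degrees. All complexes and maps are filtered by $\rho$, so we may pass to the associated graded. Everything then splits as a sum over the partitions $m$ of $U$ into nodes. Fix $m$. We may thus assume that $X$ has one line $X[l]$ for each subset $l\subset m$, and that all products of disjoint lines are nonzero.

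Multiplication identifies each summand of $\Br X[l]$ with $X[l]$. So $\Br X[l]$ is the augmented chain complex of the Coxeter sphere of the set $l$. Its homology is a line $\Lambda[l]$ in the top degree $|l|$, spanned by a cycle in which every ordering of $l$ occurs. These lines form a subcoalgebra $\Lambda$, and each component of its coproduct is an isomorphism. The inclusion $\Lambda\subset\Br X$ induces a quasi-isomorphism on each $Z_F$, as one sees by filtering by the number of cobar factors. We replace $\Br X$ by $\Lambda$.

Let $\Gamma_F$ be the graph with vertex set $m$ in which each $e\in F$ joins the nodes containing $e'$ and $e''$. Now $Z_F$ has one line for each ordered partition of $\pi_0(\Gamma_F)$, and it is a shift of the cellular chain complex of a permutohedron. Its homology is a line in degree
$$|m|-|\pi_0(\Gamma_F)|=|F|-b_1(\Gamma_F),$$
represented by any ordering of the components. This proves the vanishing, and shows that degree $|E|$ occurs only when $\Gamma_E$ is a forest. In that case, removing an edge $e$ cuts one component in two, so $\partial_e$ takes an ordering of the components to a nonzero multiple of an ordering of the components. The counit takes an ordering of the nodes to their product, which is nonzero. Hence $\theta$ is nonzero on homology.
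\end{proof}

\subsection{Polarization}\label{polsec}
An \emph{$\cH$-algebra} on a set of colors is a weight graded algebra $X=\bigoplus X_\gamma$ with $X_0=\KK$, in which $X_\gamma$ is a finite dimensional $\cH_\gamma$-module and the product is linear over $\cH_{\gamma_1}\otimes\cH_{\gamma_2}\subset\cH_{\gamma_1+\gamma_2}$. A dg \emph{$\cH$-coalgebra} $\cD$ is defined dually.

One may \emph{split} a color into an ordered list of new colors. The component of a new weight is the old component of the total weight, restricted to the parabolic subalgebra. The new product is $T_w(xy)$, and the new coproduct is $\Delta\circ T_{w^{-1}}$, where $w$ is the shuffle which sorts the two factors by new color. Since lengths of shuffles add, these operations are associative and splitting is transitive.

The \emph{strands} of a weight $\gamma$ are the pairs $(j,a)$ with $1\leq a\leq\gamma_j$. Splitting each color into its strands, and keeping the square-free weights, gives the \emph{full splittings} $X^{\spl}$ and $\cD^{\spl}$ at $\gamma$.

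The bar construction of an $\cH$-algebra is
$$(\Br X)_\gamma=\bigoplus\cH_\gamma\otimes_{\cH_{\gamma_1}\otimes\cdots\otimes\cH_{\gamma_r}}(X_{\gamma_1}\otimes\cdots\otimes X_{\gamma_r}).$$
Each induced module is a sum of subspaces $T_w\otimes(\cdots)$ indexed by shuffles, that is, by ordered partitions of the strands. This identifies $(\Br X)_\gamma$ with the top component of $\Br(X^{\spl})$. Let $\Delta$ be the component of deconcatenation at the identity shuffle. The coefficient of $1$ in $T_uT_v$ is $\delta_{uv,1}$, so the component at the shuffle $w$ is $\Delta\circ T_{w^{-1}}$. Thus $\Br X$ is a dg $\cH$-coalgebra and
\begin{equation}\label{barspeq}
(\Br X)^{\spl}=\Br(X^{\spl}).
\end{equation}

\begin{defn}\label{zdef}
Let $\cD$ be a dg $\cH$-coalgebra on a doubled set of colors $\cI'\sqcup\cI''$. For $\alpha\in\NN^{\cI}$ write $\cD_\alpha:=\cD_{(\alpha,\alpha)}$. The spaces
$$\cC_\alpha:=\{c\in\cD_\alpha:\bT_tc=-c\text{ for all simple reflections }t\in W_\alpha\}$$
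form a dg coalgebra $\cC$. Its cobar construction is denoted by $Z(\cD):=\Omega\cC$.
\end{defn}

Split both ends of some colors in the same way, obtaining $\tilde\cD$, and choose a lift $\tilde\beta$ of a weight $\beta$. The \emph{polarization} $\pi:Z(\cD)_\beta\to Z(\tilde\cD)_{\tilde\beta}$ sends $c_1\otimes\cdots\otimes c_r$ to a signed sum of copies of itself. There is one copy for each way of lifting the weights of the factors with total $\tilde\beta$, and its sign is that of the sorting shuffle. Since $\Delta\bT_{w^{-1}}c=\sgn(w)\Delta c$ for $c\in\cC$, this is a chain map. Polarization is transitive. For the full splitting, its target is the complex $Z_E$ of \S\ref{sqsec}, formed from $\cD^{\spl}$, where $E$ is the set of strands of $\beta$.

\begin{prop}\label{glueprop}
Suppose that the full splitting of $\cD$ at $(\beta,\beta)$ is isomorphic to the bar construction of a PBW algebra. Then $H_j(Z(\cD)_\beta)=0$ for $j>|\beta|$, and $\pi:Z(\cD)_\beta\to Z_E$ is injective on $H_{|\beta|}$.
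\end{prop}
\begin{proof}
We use induction on $\sum_i\max(\beta_i-1,0)$. If this is zero, apply Lem.~\ref{sqlem}. Otherwise fix a color $i$ with $d:=\beta_i\geq2$. The proof has three steps. The first constructs a companion $\cD^\#$, the second connects $\cD$ to $\cD^\#$ by an exact sequence, and the third shifts dimensions.

{\it Step \#1.} Let $\cD^\#$ be the dg coalgebra $\cD$ with the action of each $T_t$ of color $i''$ replaced by $-T_t^{-1}$. Then $\cD^{\#\#}=\cD$. In color $i$, the condition of Def.~\ref{zdef} for $\cD^\#$ reads $T'_tc=T''_tc$.

We claim that $\cD^\#$ satisfies the hypothesis. Only the color $i''$ matters, and there its split coproduct is $\sgn(w)\Delta T_w^{-1}$. Let $w_0$ and $w_1$ be the longest elements of the relevant symmetric group and of its two-block parabolic subgroup. Then $\bar w:=w_0ww_1$ is the shuffle for the reversed order of strands, and $T_{w_0}=T_wT_{w_1}T_{\bar w^{-1}}$ because lengths add. Therefore
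$$T_{w_1}^{-1}\,\Delta\,T_w^{-1}=\Delta\,T_{\bar w^{-1}}T_{w_0}^{-1}.$$
So the operators $T_{w_0}^{-1}$ identify $(\cD^\#)^{\spl}$ with $\cD^{\spl}$, after the strands of color $i''$ are reversed and the coproduct is multiplied by $\sgn(w)$. This sign is bimultiplicative in the two sets of strands. It can be absorbed by twisting the product of the PBW algebra by the same sign, which proves the claim.

{\it Step \#2.} A subset $P\subset\{1,\ldots,d-1\}$ divides $\{1,\ldots,d\}$ into blocks, where $t$ and $t+1$ share a block when $t\in P$. Let $Z^P$ be the complex obtained by splitting $i$ into these blocks. Write $Z:=Z(\cD)_\beta$ and $Z^\#:=Z(\cD^\#)_\beta$. We construct an exact sequence of complexes
\begin{equation}\label{exacteq}
0\to Z\to\bigoplus_{|P|=d-2}Z^P\to\cdots\to\bigoplus_{|P|=0}Z^P\to Z^\#\to0.
\end{equation}

Fix the weights $\alpha_1,\ldots,\alpha_r$ of the cobar factors, and let $d_a$ be the multiplicity of $i$ in $\alpha_a$. Let $Y\subset\bigotimes_a\cD_{\alpha_a}$ be cut out by the conditions of Def.~\ref{zdef} in the colors other than $i$. It is a module over two copies of $\bigotimes_a\cH_{d_a}$. The corresponding part of $Z^\emptyset$ consists of the families $(y_\phi)$ in $Y$, indexed by the maps $\phi:\{1,\ldots,d\}\to\{1,\ldots,r\}$ with fibers of sizes $d_a$. Define a subspace $R_t$ by the conditions
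$$y_{\phi\circ(t\ t+1)}=-y_\phi\ \text{ if }\phi(t)\neq\phi(t+1),\qquad \bT_uy_\phi=-y_\phi\ \text{ if }\phi(t)=\phi(t+1),$$
where $u$ exchanges the strands $t$ and $t+1$ within their common factor. Polarization identifies $Z^P$ with $\bigcap_{t\in P}R_t$. All maps in \eqref{exacteq} but the last are the alternating sums of inclusions.

The last map is $(y_\phi)\mapsto\sum_\phi\Nm y_\phi$, where $\Nm$ is taken over $\prod_aS_{d_a}$. By \eqref{normeq} it is onto $Z^\#$, with kernel $\sum_tR_t$. It is a chain map because $(\Nm\otimes\Nm)\sum_w\Delta\bT_{w^{-1}}=\Delta\Nm$, where $w$ runs over the shuffles of color $i$.

For exactness at the other terms, note that the sequence is an additive functor of the module $Y$. By semisimplicity it suffices to treat one module which contains every simple module. By Schur--Weyl duality we may take $Y=(\KK^d\otimes\KK^d)^{\otimes d}$, with both Hecke actions given by the standard $R$-matrix. Here $\ker(1+\bT)=\im(T'-T'')$ is the space of quadratic relations of the quantum matrix algebra $\mathcal{O}_q(M_d)$. So the families $(y_\phi)$ form the component of multidegree $(d_1,\ldots,d_r)$ in the tensor algebra on the generators of $\mathcal{O}_q(M_d)^{\otimes r}$, and $R_t$ is the space of relations of this algebra in places $t$ and $t+1$. The algebra $\mathcal{O}_q(M_d)^{\otimes r}$ has a PBW basis, so it is Koszul. Hence the $R_t$ generate a distributive lattice, and the complex of their intersections is exact \cite[\S1.7, \S2.4, \S4.3]{PP}.

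{\it Step \#3.} By induction, the $d-1$ middle terms of \eqref{exacteq} have no homology above degree $|\beta|$. So $H_j(Z)\cong H_{j+d-1}(Z^\#)$ for $j>|\beta|$. By Step \#1 the same holds with $Z$ and $Z^\#$ exchanged. Both complexes are bounded and $d>1$, so neither has homology above degree $|\beta|$.

The kernel of $H_{|\beta|}(Z)\to\bigoplus_{|P|=d-2}H_{|\beta|}(Z^P)$ is a quotient of $H_{|\beta|+d-1}(Z^\#)=0$. By induction each $H_{|\beta|}(Z^P)$ injects into $H_{|\beta|}(Z_E)$. Since polarization is transitive, so does $H_{|\beta|}(Z)$.
\end{proof}

\section{The Hall algebras of simplicial surfaces}

In this section $G$ is a simple essential arc system. In \S\ref{vertexsec} an $\cH$-algebra is attached to each vertex and its bar homology is bounded. In \S\ref{leadsec} these algebras are related to the Hall algebra, and Prop.~\ref{glueprop} is applied. The presentation of $\Alg(G)$ is obtained in \S\ref{relsec}, and the conjecture is deduced in \S\ref{proofsec}.

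\subsection{The algebra of a marked interval}\label{vertexsec}
For $\gamma\in\NN^{\cJ_p}$, let $\mathfrak r^n$ be the space of endomorphisms of $\bigoplus_jk^{\gamma_j}$ which raise the label by $n$ and strictly raise the position. The group $GL_\gamma:=\prod_jGL_{\gamma_j}(k)$ acts on the set of conjugacy classes
$$\cM_{p,\gamma}:=\{\delta\in\mathfrak r^1:\delta^2=0\}/(1+\mathfrak r^0).$$
Let $B\subset GL_\gamma$ be the upper triangular subgroup and $e_B$ its averaging idempotent. Set $X_{p,\gamma}:=e_B\KK[\cM_{p,\gamma}]$. This is an $\cH_\gamma$-module, on which $T_w$ acts as $q^{\ell(w)}e_Bwe_B$.

Define $[\delta_1][\delta_2]$ to be the sum of $[\delta]$ over all $\delta=\left(\begin{smallmatrix}\delta_1&*\\0&\delta_2\end{smallmatrix}\right)\in\mathfrak r^1$ with $\delta^2=0$. This product is associative. It is equivariant for the block diagonal subgroup, and its values are invariant under the block unipotent subgroup. So it makes $X_p$ an $\cH$-algebra.

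Call two strands \emph{adjacent}, written $u\sim w$, if a boundary path of degree one runs from one to the other. Adjacent strands have labels of opposite parity and lie on different arcs.

\begin{lemma}\label{pbwlem}
Every full splitting $X_p^{\spl}$ is PBW. Its nodes are the single strands and the adjacent pairs. If $u\sim w$, then $b_ub_w$ and $b_wb_u$ span $X_p^{\spl}[\{u,w\}]$.
\end{lemma}
\begin{proof}
Order the strands by position, and break ties so that $B(1+\mathfrak r^0)$ is the group of all triangular automorphisms which preserve labels. By Barannikov's normal form \cite{Bar}, a strictly triangular differential is conjugate under this group to a unique differential $\delta_m$ given by a partial matching $m$ of the basis. The matching is determined by the ranks of the differentials induced on intervals of strands. The differential lies in $\mathfrak r^1$ exactly when all matched pairs are adjacent. Put $b_m:=e_B[\delta_m]$, and let $\rho$ be the sum of these ranks.

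In $X_p^{\spl}$, the product $b_mb_{m'}$ is a power of $q$ times $\sum e_B[\delta]$, summed over all extensions $\delta$ of $\delta_{m'}$ by $\delta_m$. On each interval, the rank of an extension is at least the rank of the direct sum. If equality always holds, then its matching is $m\sqcup m'$. This proves the PBW property. For $u\sim w$, the two products are $b_{\{u\},\{w\}}$ and $b_{\{u\},\{w\}}+(q^2-1)b_{\{u,w\}}$.
\end{proof}

For a set $I$ of strands, define
$$t_\epsilon(I):=H_{(|I|+\epsilon)/2}\big(\Br X_p^{\spl}[I]\big),$$
which is zero when $|I|+\epsilon$ is odd.

\begin{lemma}\label{torlem}
\begin{enumerate}
\item If $I\neq\emptyset$, then $t_\epsilon(I)=0$ for $\epsilon\leq0$.
\item If $t_1(I)\neq0$ and $|I|>1$, then each strand of $I$ is adjacent to another strand of $I$.
\item If $t_1(I)\neq0$, then any two strands of $I$ with labels of opposite parity are adjacent.
\end{enumerate}
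\end{lemma}
\begin{proof}
Fix $u\in I$. Write $X_p^{\spl}=X_0\oplus X_1$, where $X_1$ is the sum of the components containing $u$. Then $\Br X_p^{\spl}[I]$ is a shift of the two-sided bar complex of the $X_0$-bimodule $X_1$. By Lem.~\ref{pbwlem}, in square-free weights $X_1$ is the free left $X_0$-module on $b_u$ and the $b_{\{u,w\}}$ for $w\sim u$. So the complex is quasi-isomorphic to the bar complex of the right module $L:=\KK\otimes_{X_0}X_1$.

In $L$, the $b_{\{u,w\}}$ span a trivial submodule with quotient $\KK b_u$, and $b_ub_w$ is a nonzero multiple of $b_{\{u,w\}}$. This gives a long exact sequence
\begin{multline}\label{leseq}
t_{\epsilon+1}(I\setminus u)\longrightarrow\bigoplus_{w\sim u}t_\epsilon(I\setminus\{u,w\})\longrightarrow t_\epsilon(I)\\
\xrightarrow{\ \iota_u\ }t_{\epsilon-1}(I\setminus u)\longrightarrow\bigoplus_{w\sim u}t_{\epsilon-2}(I\setminus\{u,w\}),
\end{multline}
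with sums over $w\in I$. Here $\iota_u$ deletes an initial bar factor $b_u$ and kills all other words. The components of the first map are nonzero multiples of the maps $\iota_w$.

Statement (1) follows from \eqref{leseq} by induction on $|I|$. The only possible contribution is $t_0(\emptyset)$, when $I=\{u,w\}$, and it is the image of $t_1(\{w\})$. Consequently, for $|I|>1$ the space $t_1(I)$ is the cokernel of the first map in \eqref{leseq}, for every $u\in I$. This gives (2).

For (3), suppose that $a,b\in I$ have opposite parity and are not adjacent. No strand is adjacent to both. We show by induction that $t_1(I)=0$, and may assume that $|I|$ is odd. If $|I|=3$, then $a$ or $b$ has no neighbor in $I$, and (2) applies. If $|I|\geq5$, choose $u\neq a,b$. By induction, the only summand $t_1(I\setminus\{u,w\})$ which can be nonzero has $w\in\{a,b\}$, and there is at most one such $w$. Apply \eqref{leseq} to the set $I\setminus u$ and the strand $w$, with $\epsilon=2$. Its last term vanishes by (1), so $\iota_w:t_2(I\setminus u)\to t_1(I\setminus\{u,w\})$ is onto. Hence $t_1(I)=0$.
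\end{proof}

\subsection{Leading terms}\label{leadsec}
Let $\KK\langle\cI\rangle$ be the free algebra on the $x_i$, graded by weight. A \emph{relation} is an element of the kernel of $\KK\langle\cI\rangle\to\Alg(G)$. Let $J_\beta\subset\KK\langle\cI\rangle_\beta$ be the kernel of the map obtained from \eqref{wordeq} by keeping only the minimal complexes, and let $J:=\bigoplus J_\beta$.

The cohomology of $(V_\beta,\bar\delta)$, graded by color, is an isomorphism invariant of a twisted complex. Its dimension vector is $\beta$ when the complex is minimal, and has smaller total dimension otherwise. This gives the first of two observations; the second is immediate.
\begin{enumerate}
\item[(J1)] The weight components of maximal length of any relation lie in $J$.
\item[(J2)] If $\beta$ is sparse, then every element of $J_\beta$ is a relation.
\end{enumerate}

A \emph{twist} of $\KK\langle\cI\rangle$ is a linear map which rescales each word $x_{i_1}\cdots x_{i_d}$ by $\prod_{a<b}c(i_a,i_b)$, for some nonzero scalars $c(i,j)$. A twist takes homogeneous ideals to homogeneous ideals with generators of the same weights.

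Let $X:=\bigotimes_pX_p$, an $\cH$-algebra on $\cI'\sqcup\cI''$. For an end $j$, let $x_j\in X$ be the basis vector of weight $j$. Define a homomorphism $\mu:\KK\langle\cI\rangle\to X$ by $\mu(x_i):=x_{i'}x_{i''}$.

\begin{lemma}\label{leadlem}
The space $J$ is a twist of $\ker(\Nm\mu)$.
\end{lemma}
\begin{proof}
A minimal differential is a family $(\delta_p)$ with each $\delta_p^2=0$. A homotopy equivalence of minimal complexes is invertible modulo the nilpotent ideal of boundary paths, so it is invertible. The degree zero automorphisms of $V_\beta$ form the group $GL_\beta\ltimes\prod_p(1+\mathfrak r^0)$, and the factor at $p$ acts only on $\delta_p$. So two minimal complexes of weight $\beta$ are isomorphic exactly when they define the same $GL_\beta$-orbit in $\cM:=\prod_p\cM_p$. Up to a twist and the factor $\kappa^{|\beta|}$, the minimal part of \eqref{wordeq} is therefore the image of $\mu(x_{i_1}\cdots x_{i_d})$ in the coinvariants $\KK[\cM]_{GL_\beta}$.

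The group $GL_\beta\times GL_\beta$ acts on $\cM$, with one factor for each end, and $X_{(\beta,\beta)}=\KK[\cM]^{B\times B}$. For any representation $Y$ of this group, the map from $Y^{B\times B}$ to the diagonal coinvariants has kernel $\sum_t\im(T'_t-T''_t)$. Indeed, it suffices to check this for the regular representation. There it says that $Re_B\otimes_{e_BRe_B}e_BR\to R$ is injective, which holds because $R=\KK[GL_\beta]$ is semisimple. Now use \eqref{normeq}.
\end{proof}

\begin{prop}\label{leadprop}
The space $J$ is an ideal. It is generated in weights $\beta$ such that either the arcs of $\beta$ meet at most three vertices, or they meet four vertices and $\beta$ is sparse.
\end{prop}
\begin{proof}
Consider the dg algebra $Z:=Z(\Br X)=\Omega\cC$. Define the \emph{excess} of an element of degree $j$ and weight $\beta$ to be $j-|\beta|$, and let $Z_0$ be the subalgebra of $H_*(Z)$ of excess zero. Define
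$$\psi:\KK\langle\cI\rangle\to Z_0,\qquad \psi(x_i):=\xi_i=[x_{i'}|x_{i''}]-[x_{i''}|x_{i'}].$$
The element $\xi_i$ is a cycle because the ends of an arc lie at different vertices.

{\it Step \#1: the kernel of $\psi$.} By Lem.~\ref{pbwlem} and \eqref{barspeq}, Prop.~\ref{glueprop} applies. Together with Lem.~\ref{sqlem}, it shows that $\theta\pi$ is injective on each weight space of $Z_0$. The polarization of a word in the $\xi_i$ is the sum, with signs $\sgn(w)$, of all numberings $w\in W_\beta$ of its letters. Order the strands first by color and then by number. The sign in \eqref{thetaeq} is then $\sgn(w)$ times the sign $\varepsilon$ of the permutation which sorts the word by color. Thus
$$\theta\pi\psi(x_{i_1}\cdots x_{i_d})=\pm\varepsilon\sum_{w\in W_\beta}\bT_w\,\mu(x_{i_1}\cdots x_{i_d}).$$
Multiplication by $\varepsilon$ is a twist. By Lem.~\ref{leadlem}, $J$ is a twist of the ideal $\ker\psi$.

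{\it Step \#2: a presentation of $Z_0$.} By semisimplicity, $\cC_\beta$ is a direct summand of the complex $(\Br X)_{(\beta,\beta)}$. Let $I_p$ be the set of strands at $p$, so that $\sum_p|I_p|=2|\beta|$. By the K\"unneth formula, $H_*(\cC_\beta)$ is a summand of the sum of the spaces $\bigotimes_pt_{\epsilon_p}(I_p)$. As a cobar generator, a class in such a space has excess
$$\tfrac12\sum_p\epsilon_p-1.$$
By Lem.~\ref{torlem}(1), $\epsilon_p\geq1$ at each vertex met by $\beta\neq0$. There are at least two such vertices, so the excess is nonnegative.

If the excess is zero, then there are two vertices, each with $\epsilon_p=1$. Since $G$ is simple, $\beta$ involves only one arc. By Lem.~\ref{torlem}(2), $|\beta|=1$, and the class is a multiple of some $\xi_i$. If the excess is one, then there are at most four vertices. When there are four, each has $\epsilon_p=1$. Strands of colors $i$ and $\sigma i$ have opposite parity and are not adjacent, so in this case $\beta$ is sparse by Lem.~\ref{torlem}(3).

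By homotopy transfer \cite[\S9.4]{LV}, $\Omega\cC$ is quasi-isomorphic to a weight graded dg algebra which is free on the desuspension of $\bigoplus_{\beta\neq0}H_*(\cC_\beta)$. No generator has negative excess. So $Z_0$ is the free algebra on the $\xi_i$, modulo the differentials of the generators of excess one. Hence $\ker\psi$ is generated in the stated weights.
\end{proof}

\subsection{Relations for the composition subalgebra}\label{relsec}
\begin{defn}\label{localdef}
The algebra $\LAlg(G)$ is generated by $\ZZ G$, subject to the following relations.
\begin{enumerate}
\item[(L1)] For each vertex $p$, all relations among the suspensions of the arcs ending at $p$.
\item[(L2)] Suspensions of arcs without a common vertex commute.
\end{enumerate}
The graph $G$ is \emph{local} if the surjection $\LAlg(G)\to\Alg(G)$ is an isomorphism.
\end{defn}

If $r$ arcs end at $p$, then they span the same category as a fan of $r$ arcs in a disk with $r+1$ marked intervals. So (L1) consists of relations in the derived Hall algebra of type $A_r$, which is presented explicitly in \cite{HL,CS1}.

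\begin{prop}\label{fourprop}
The ideal of relations is generated by \textnormal{(L2)}, by \textnormal{(L1)} for at most two arcs, and by the relations among the arcs of subgraphs with four vertices. If all vertices have valence at most two, then the first two families suffice.
\end{prop}
\begin{proof}
By (J1) and induction on length, it is enough to find generators of $J$ which are the top components of relations of the stated kinds.

First suppose that all valences are at most two. Then $\delta_p^2=0$ is automatic and $1+\mathfrak r^0$ acts trivially. So minimal complexes are nilpotent representations of the quiver whose vertices are the colors and whose arrows are the boundary paths of degree one. Up to a twist, $J$ is the ideal of relations among the simple modules in its Ringel--Hall algebra. For a quiver without loops, over any finite field, this ideal is generated by the quantum Serre relations; see \cite{Green,SV} and \cite[\S3.3]{Sch}. Each Serre relation involves two colors. If these are $i$ and $\sigma i$, it is the top component of (R1). Otherwise it is a relation by (J2), and it belongs to (L1) or (L2).

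In general, use the generators from Prop.~\ref{leadprop}. A simple graph with at most three vertices has valence at most two, and was just treated. The other generators have sparse weight, so they are relations by (J2).
\end{proof}

\begin{thm}\label{local}
Let $G$ be a simple essential arc system. If $G$ is connected and has at least five vertices, or if $G$ has at most one cycle, then $\LAlg(G)\cong\Alg(G)$. It suffices to impose \textnormal{(L1)} on sets of at most three arcs.
\end{thm}
\begin{proof}
The last sentence is Prop.~\ref{fourprop} applied to the arcs at one vertex. The same proposition shows that a graph is local if each of its subgraphs with four vertices lies in a local subgraph. Stars are local by definition, and graphs of valence at most two are local by Prop.~\ref{fourprop}. Hence all forests are local.

{\it Step \#1: slides.} Suppose that a graph $\Gamma$ has an arc $f$ from $p$ to a vertex $r$ of valence one. Let $e$ be an arc next to $f$ along $p$, with other end $u$. There is a triangle with sides $e$, $f$ and an arc $e^*$ from $u$ to $r$ which is disjoint from the arcs of $\Gamma$. Replace $e$ by $e^*$. The result $\Gamma^*$ is simple and essential. As an abstract graph, it is $\Gamma\setminus f$ with $e$ subdivided. We claim that if $\Gamma^*$ is local, then so is $\Gamma$.

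Each side of the triangle is a $q$-commutator of suspensions of the other two. Use this to express $e^*$ in $\LAlg(\Gamma)$. Each defining relation of $\LAlg(\Gamma^*)$ which involves $e^*$ becomes a relation among the arcs of a forest in $\Gamma$. For (L1) at $u$, the forest consists of $f$ and the arcs at $u$. For (L1) at $r$, it is $\{e,f\}$. For (L2) with an arc $a$, it is $\{e,f,a\}$, which has no cycle because $a$ meets neither $u$ nor $r$. Since forests are local, we get a homomorphism $\LAlg(\Gamma^*)\to\LAlg(\Gamma)$ compatible with the maps to the Hall algebra. It is onto, because (L1) at $p$ expresses $e$ in terms of $e^*$ and $f$. This proves the claim.

{\it Step \#2: graphs with four vertices.} Three graphs with four vertices remain. They are the triangle with a pendant edge, the complete graph $K_4$, and the graph $K_4^-$ obtained from it by deleting an edge.

The first slides to a $4$-cycle, so it is local. Therefore every graph which contains no $K_4^-$ is local. This includes all graphs with at most one cycle.

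The graph $K_4^-$ with a pendant edge slides to a graph with five vertices, six edges and no vertex of valence one. That graph contains no $K_4^-$, so both are local. In a connected graph with at least five vertices, any subgraph with four vertices can be extended by a pendant edge. Therefore every such graph which contains no $K_4$ is local.

Finally, $K_4$ with a pendant edge slides to a subdivided $K_4$. This is connected, has five vertices and contains no $K_4$, so both are local. Therefore every connected graph with at least five vertices is local.
\end{proof}

\subsection{Proof of the naive conjecture}\label{proofsec}
\begin{defn}\label{stardef}
Let $A$ be a full arc system. For a vertex $p$, take one disk for each corner at $p$, and glue consecutive disks along the arc which separates their corners. The result is a disk $D_p$ with a map to $S$. The system $A$ has \emph{embedded stars} if the vertices of each $D_p$ are distinct in $S$.
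\end{defn}

Such a system is simple and has enough marked intervals. A triangulation has embedded stars exactly when it is simplicial, meaning that it has no loops or multiple edges.

\begin{thm}\label{true}
If $A$ has embedded stars, then $\gamma_A:\NAlg(S,A)\to\Alg(S,A)$ is an isomorphism.
\end{thm}
\begin{proof}
Let $G$ be a spine of $A$. We first check that Thm.~\ref{local} applies. If it did not, then $G$ would have four vertices and at least five edges. A vertex of valence three lies on at least two disks, so \eqref{spinecount} would give $|A|\geq7$. This is impossible for a simple graph on four vertices.

The relations (L2) hold in $\NAlg(S,A)$ by (G3). The relations (L1) hold by Lem.~\ref{disklem}(2), applied to $D_p$. So there are homomorphisms
$$\LAlg(G)\longrightarrow\NAlg(S,A)\xrightarrow{\ \gamma_A\ }\Alg(S,A).$$
The first is onto by Lem.~\ref{disklem}(1), and the composite is injective by Thm.~\ref{local}. Hence $\gamma_A$ is injective.
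\end{proof}

\begin{rmk}
Choose arcs which cut $S$ into one disk, and replace each by three parallel copies. If each boundary component has sufficiently many marked intervals, then all endpoints can be placed on different ones. Adding the boundary arcs gives a system in which each vertex meets at most one internal arc and two disks share at most one arc. This system has embedded stars.

Together with Thm.~\ref{false}(2), this shows that on a fixed surface the truth of the conjecture can depend on the arc system. We have not used the invariance statement in \cite[\S3.2]{CS2}, whose proof does not address the (G3) relations involving the deleted arc.
\end{rmk}

The standard arc system $\bar\Lambda_{m,n}$ of the annulus $K_{m,n}$ has a double edge, but Thm.~\ref{local} can still be applied. Its vertices are $a_i$, $i\in\ZZ/m$, and $c_j$, $j\in\ZZ/n$. Its arcs are $E_i=a_{i-1}a_i$, $F_j=c_{j-1}c_j$, $P_i=a_ic_0$ and $Q_j=a_0c_j$, where $P_0=Q_0$ and $P_m=Q_n$ form the double edge. Its triangles are $C_i=\{P_i,P_{i+1},E_{i+1}\}$ and $C'_j=\{Q_j,Q_{j+1},F_{j+1}\}$.

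\begin{thm}\label{annuli}
For $m,n\geq2$ and every grading of $K_{m,n}$, the map $\gamma_{\bar\Lambda_{m,n}}$ is an isomorphism.
\end{thm}
\begin{proof}
Write $\NAlg$ for the naive algebra. The quadrilateral $R$ obtained by gluing $C_{m-1}$ and $C'_{n-1}$ along $P_m$ has distinct vertices. By Lem.~\ref{disklem}(2), its other diagonal $N$ defines an element of $\NAlg$. As in \cite{CS2}, consider the essential cycle
$$G:=\{P_0,E_1,\ldots,E_{m-1},N,F_{n-1},\ldots,F_1\}.$$
It generates $\NAlg$: the triangles give $P_i$ for $i<m$ and $Q_j$ for $j<n$, and $R$ gives the remaining arcs. By Thm.~\ref{local}, it suffices to check the relations of $\LAlg(G)$ in $\NAlg$.

The path $\Pi:=\{E_1,\ldots,E_{m-1},P_{m-1},F_n\}$ is local. Two consecutive arcs of $\Pi$ lie in $C_{i-1}\cup C_i$ for some $0<i<m-1$, in $C_{m-2}$, or in $R$. These disks have distinct vertices, so the relations of $\LAlg(\Pi)$ hold in $\NAlg$. Hence $\gamma$ is injective on the subalgebra generated by $\Pi$, which contains $P_0$ and $N$. So all relations among $P_0,N,E_1,\ldots,E_{m-1}$ hold in $\NAlg$. By symmetry, so do those among $P_0,N,F_1,\ldots,F_{n-1}$. The remaining relations of $\LAlg(G)$ say that $E_i$ and $F_j$ commute, and they are instances of (G3).
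\end{proof}

\section*{Glossary of notation}
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
essential, simple, spine & \S\ref{graphsec} & PBW & Def.~\ref{pbwdef}\\
color, minimal, sparse & \S\ref{fuksec} & $Z_E$, $\theta$ & \S\ref{sqsec}\\
$\bT_w$, $\Nm$ & \eqref{normeq} & strand, $X^{\spl}$, $\pi$ & \S\ref{polsec}\\
$X_p$, $t_\epsilon(I)$ & \S\ref{vertexsec} & $\cC$, $Z(\cD)$ & Def.~\ref{zdef}\\
$J$, $\mu$, twist & \S\ref{leadsec} & $\LAlg(G)$, local & Def.~\ref{localdef}\\
embedded stars & Def.~\ref{stardef} & &
\end{tabular}
\end{center}

\end{document}
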